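\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\env}{\widetilde{\Omega}}
\newcommand{\C}{\mathbb{C}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{A short proof of Jupiter's schlichtness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jupiter proved that the envelope of holomorphy of a domain in $\C^2$
has only one sheet, provided it has only one sheet above the domain
itself. We give a short proof, which needs neither induction, nor
general position, nor the stability of intersections. The main
observation is that extra sheets above a suitable analytic disc would
form a closed complex curve in the envelope which misses the domain,
and that there are no such curves.
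\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

In several variables, the functions holomorphic on a domain
$\Omega\subset\C^n$ may all continue beyond it. Their common domain of
existence is the envelope of holomorphy, $(\env,\pi)$. Here $\env$ is a
connected Stein manifold containing $\Omega$ as an open subset, every
holomorphic function on $\Omega$ extends holomorphically to $\env$, and
$\pi:\env\to\C^n$ is a local biholomorphism which is the identity on
$\Omega$. (See, for example, \cite{JP}.) The envelope is called schlicht
when $\pi$ is injective.

It is usually hard to tell whether an envelope is schlicht. Jupiter
\cite{Jupiter} showed that in dimension two one need only inspect the
fibres above the original domain.

\begin{theorem}[Jupiter]\label{theorem:main}
Suppose that the envelope of holomorphy $(\env,\pi)$ of a domain
$\Omega\subset\C^2$ is schlicht over $\Omega$, meaning that the
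restriction of $\pi$ to $\pi^{-1}(\Omega)$ is injective. Then
$\pi:\env\to\C^2$ is injective.
\end{theorem}

In Section \ref{section:proof} we prove this by showing directly that
the one-sheeted part of the envelope has pseudoconvex interior. In
Section \ref{section:counterexamples} we compare the argument with
Jupiter's counterexamples to two natural generalizations.

The proof in \cite{Jupiter} exhausts $\env$ by open sets
$\Omega=\Omega_0\subset\Omega_1\subset\cdots$, each obtained from the
last by pushing discs. Two points with the same projection are placed on
two families of discs, and the projected families are put in general
position. Stability of intersections is then used to carry the double
point back through the stages of the exhaustion, one at a time. The
first of Jupiter's two inductive lemmas is, as he notes, also a result
of Chirka and Stout \cite{CS}. J\"oricke \cite{Joricke} later proved the
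much deeper fact that a single family of immersed discs suffices to
reach any given point of $\env$.

We use none of these results. Our argument involves no exhaustion, and
looks at only one disc at a time. We do share with \cite{Jupiter} the
classical method of showing that an open set fills the envelope, namely
testing it locally with Hartogs figures. Proposition
\ref{prop:minimal} and Lemma \ref{lemma:curve} below are standard, and
are proved only for completeness. The simplification comes from Lemma
\ref{lemma:disc}.

\section{The Schlichtness Theorem}\label{section:proof}

The plan is as follows. We consider the set $S$ of points of $\env$
which are alone in their fibres, and show that a small analytic disc
lies in $S$ as soon as its boundary does. The interior of $S$ is
therefore locally pseudoconvex. Since it contains $\Omega$, it must be
all of $\env$.

We first fix some terminology. Let $\Delta$ be the open unit disc in
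$\C$, and $\mathbb{B}$ the open unit ball in $\C^2$.

\begin{definition}[The set $S$]
Let
\[S=\bigl\{p\in\env\,;\,\pi^{-1}(\pi(p))=\{p\}\bigr\}.\]
The hypothesis of Theorem \ref{theorem:main} says that
$\Omega\subset S$, and the conclusion says that $S=\env$.
\end{definition}

\begin{definition}[Balls and Discs]
A \emph{schlicht ball} is an open set $B\subset\env$ which is
biholomorphic to $\mathbb{B}$ and on which $\pi$ is injective. Such
balls cover $\env$. A \emph{closed analytic disc}, $D$, is the image of
$\overline{\Delta}$ under a holomorphic embedding of a neighbourhood of
$\overline{\Delta}$. Its boundary, $\partial D$, is the image of the
unit circle.
\end{definition}

An open subset $W$ of a complex manifold is \emph{locally pseudoconvex}
if every point of the manifold has a coordinate neighbourhood $U$ such
that each component of $U\cap W$ is pseudoconvex. We rely on two
classical facts about pseudoconvexity.

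\begin{enumerate}
\item[(H)] \emph{The Hartogs figure test} \cite[Chapter II]{FG}. For
$0<r,s<1$ let
\[H_{r,s}=\{(z,w)\in\Delta^2\,;\,|z|<r\text{ or }|w|>s\}.\]
Let $G\subset\C^2$ be open. Suppose that $F(H_{r,s})\subset G$ implies
$F(\Delta^2)\subset G$, for all $r,s$ and all biholomorphisms $F$ of
$\Delta^2$ onto open subsets of $\C^2$. Then each component of $G$ is
pseudoconvex.
\item[(O)] \emph{The solution of the Levi problem} (Oka,
Docquier--Grauert; see \cite{DG} and \cite[Chapter 2]{JP}). A locally
pseudoconvex domain in a Stein manifold is Stein.
\end{enumerate}

The second fact gives the usual minimality property of the envelope.

\begin{prop}\label{prop:minimal}
If $W\subset\env$ is a locally pseudoconvex open set containing
$\Omega$, then $W=\env$.
\end{prop}

\begin{proof}
The component $W'$ of $W$ which contains $\Omega$ is locally
pseudoconvex, and so is Stein by (O). If $W'\neq\env$, then some
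sequence $p_k\in W'$ converges to a point of $\env\setminus W'$. As $W'$
is holomorphically convex, there is a holomorphic function $f$ on $W'$
which is unbounded on this sequence. But $f|_\Omega$ extends to $\env$,
and the extension equals $f$ on $W'$ by the identity theorem. Hence
$f(p_k)$ converges, a contradiction.
\end{proof}

The theorem rests on the following two lemmas, the first of which serves
to prove the second.

\begin{lemma}\label{lemma:curve}
Every nonempty closed one-dimensional complex submanifold of $\env$
meets $\Omega$.
\end{lemma}

\begin{lemma}\label{lemma:disc}
Assume that $\Omega\subset S$. Let $D$ be a closed analytic disc
contained in a schlicht ball $B$. If $\partial D\subset S$, then
$D\subset S$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $W$ be the interior of $S$. It contains $\Omega$, so by Proposition
\ref{prop:minimal} it suffices to show that $W$ is locally pseudoconvex.
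Fix a schlicht ball $B$ and identify it with $\mathbb{B}\subset\C^2$. We
apply the test (H) to $B\cap W$.

Let $F$ be as in (H), with $F(H_{r,s})\subset B\cap W$. The set
$F(\Delta^2)$ is the union of the closed analytic discs
\[F\bigl(\{z\}\times\{|w|\leq t\}\bigr),\qquad z\in\Delta,\quad s<t<1,\]
whose boundaries lie in $F(H_{r,s})\subset B\cap S$. Each of these discs
lies in $B$ by the maximum principle, and hence in $S$ by Lemma
\ref{lemma:disc}. Thus $F(\Delta^2)\subset B\cap S$. Since $F(\Delta^2)$
is open, it lies in $B\cap W$, as required.
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma \ref{lemma:curve}]
In suitable local coordinates, the complement of such a submanifold is
either $\Delta^2$ or $\Delta\times(\Delta\setminus\{0\})$. The
complement is therefore a locally pseudoconvex proper open subset of
$\env$. By Proposition \ref{prop:minimal} it cannot contain $\Omega$.
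\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:disc}]
Let $A$ consist of the other points lying above $\pi(D)$:
\begin{equation}\label{eq:A}
A=\pi^{-1}(\pi(D))\setminus D=\pi^{-1}(\pi(D))\setminus B.
\end{equation}
The two expressions agree because $\pi$ is injective on $B$. For the
same reason, $\pi(D)$ is a closed analytic disc in $\C^2$ with boundary
$\pi(\partial D)$. We make three observations.
\begin{enumerate}
\item[(a)] \emph{$A$ is closed in $\env$.} This follows from the second
expression in \eqref{eq:A}, since $\pi(D)$ is compact and $B$ is open.
\item[(b)] \emph{$A$ is a one-dimensional complex submanifold near each
of its points.} Let $p\in A$. Since $\partial D\subset S$ and
$p\notin D$, we have $\pi(p)\notin\pi(\partial D)$. So $\pi(D)$ is a
one-dimensional complex submanifold near $\pi(p)$. As $\pi$ is a local
biholomorphism, the same is true of $\pi^{-1}(\pi(D))$ near $p$. This
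last set coincides with $A$ on the neighbourhood $\env\setminus D$
of~$p$.
\item[(c)] \emph{$A$ misses $\Omega$.} A point of $A$ shares its fibre
with a different point, belonging to $D$. It is therefore outside $S$,
while $\Omega\subset S$.
\end{enumerate}
By Lemma \ref{lemma:curve}, $A$ is empty. Thus $\pi^{-1}(\pi(D))=D$, and
since $\pi$ is injective on $D$ we conclude that $D\subset S$.
\end{proof}

\subsection{Remarks}\label{subsection:remarks}
We never used the fact that the target of $\pi$ is $\C^2$. The same
proof therefore gives the following statement. Let $X$ be a connected
Stein surface, and let $\Omega\subset X$ be a domain all of whose
holomorphic functions extend to $X$. Let $\pi$ be a local biholomorphism
from $X$ to any complex surface. If $\pi^{-1}(\pi(p))=\{p\}$ for every
$p\in\Omega$, then $\pi$ is injective.

This applies to envelopes of domains in Stein surfaces. It also applies
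to Riemann domains over $\C^2$, the case mentioned in
\cite[Section 2.1]{Jupiter}: take $X$ to be the envelope, and $\Omega$
to be the canonical image of the Riemann domain in $X$.

\section{Jupiter's Counterexamples}\label{section:counterexamples}

Two examples in \cite[Section 3]{Jupiter} mark the limits of Theorem
\ref{theorem:main}. Each corresponds to one step of the proof above.

The first is a domain in $\C^2$ whose envelope has three sheets, but at
most two above any point of the domain. If we enlarge $S$ to the set of
points whose fibres have at most two elements, then observation (c) is
lost: sharing a fibre no longer keeps a point out of $\Omega$.

The second is a domain in $\C^3$ whose envelope is schlicht over the
domain but has two sheets elsewhere. The facts (H) and (O), Proposition
\ref{prop:minimal}, and observations (a)--(c) all carry over to higher
dimensions. Lemma \ref{lemma:curve} does not: a curve then has
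codimension at least two, and its complement is no longer locally
pseudoconvex. This is the only place where the dimension matters.

\begin{thebibliography}{Jup06}

\bibitem[CS95]{CS}
E.~M. Chirka and E.~L. Stout, \emph{A Kontinuit\"atssatz}, Banach Center
Publ. \textbf{31} (1995), 143--150.

\bibitem[DG60]{DG}
F.~Docquier and H.~Grauert, \emph{Levisches Problem und Rungescher Satz
f\"ur Teilgebiete Steinscher Mannigfaltigkeiten}, Math. Ann.
\textbf{140} (1960), 94--123.

\bibitem[FG02]{FG}
K.~Fritzsche and H.~Grauert, \emph{From holomorphic functions to complex
manifolds}, Graduate Texts in Mathematics, vol.~213, Springer, New York,
2002.

\bibitem[JP00]{JP}
M.~Jarnicki and P.~Pflug, \emph{Extension of holomorphic functions}, de
Gruyter Expositions in Mathematics, vol.~34, Walter de Gruyter, Berlin,
2000.

\bibitem[J\"or09]{Joricke}
B.~J\"oricke, \emph{Envelopes of holomorphy and holomorphic discs},
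Invent. Math. \textbf{178} (2009), 73--118; arXiv:0811.0140.

\bibitem[Jup06]{Jupiter}
D.~Jupiter, \emph{A schlichtness theorem for envelopes of holomorphy},
Math. Z. \textbf{253} (2006), no.~3, 623--633; arXiv:math/0404497.

\end{thebibliography}

\end{document}
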